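\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\Band}{\mathscr{B}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\qand}{\quad\text{and}\quad}
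\DeclareMathOperator{\AC}{AC}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[A non-commutative Cole--Range theorem]{Henkin functionals and representing states:\\ a Cole--Range theorem for operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Cole--Range theorem for Henkin functionals on $\rC^*$-algebras, with no analyticity assumption, and we determine exactly when these functionals are the ones that are absolutely continuous with respect to a state representing a given character. This turns out to be the case for every regular unitarily invariant space on the ball, which answers a question of Clou\^atre and Timko. The underlying tool is an F.~and M.~Riesz theorem valid for all unital operator algebras. For complete Pick spaces in the above class, including the Drury--Arveson space, we go on to show that a measure is Henkin precisely when it is equivalent to a positive measure whose potential is a multiplier, and that the corresponding analytic capacity is comparable to the energy capacity, with absolute constants. As another application, we solve a problem of Clou\^atre and Hartz on the Gleason--Whitney property.
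\end{abstract}
\maketitle

\section{Introduction}

Let $\bB_d\subset\bC^d$ be the open unit ball and let $\bS_d$ be the unit sphere. A measure $\mu$ on $\bS_d$ is a \emph{Henkin measure} if $\int a_n\,d\mu\to0$ for every bounded sequence $(a_n)$ in the ball algebra that tends to $0$ pointwise on $\bB_d$. By theorems of Henkin and of Cole and Range \cite{CR}, these are exactly the measures that are absolutely continuous with respect to some probability measure representing evaluation at the origin; see \cite[Chapter 9]{Rudin}.

Multivariate operator theory calls for a version of this result in which the supremum norm is replaced by the multiplier norm of a space $\cH$ of functions on the ball \cite{BHM},\cite{DH}. The literal version is false: Hartz \cite{Hartz} found Henkin measures for the Drury--Arveson space that are singular to all representing measures. However, the closure $\A(\cH)$ of the polynomial multipliers generates a non-commutative $\rC^*$-algebra $\fT(\cH)$, and this algebra carries many representing \emph{states} that do not come from measures.

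Clou\^atre and Timko \cite{CT} developed a framework for such problems. A \emph{triple} $\A\subset\fT\subset\fW$ consists of a von Neumann algebra $\fW$, a $\rC^*$-subalgebra $\fT$ and a norm-closed subalgebra $\A$, all with the same unit $I$. A functional on $\A$ is \emph{Henkin} if it tends to $0$ along every bounded net in $\A$ that is weak-$*$ null in $\fW$. The object to be described is
\[
\Band=\{\phi\in\fT^*:\phi|_\A\text{ is Henkin}\}.
\]
For a set $\Sigma$ of states on $\fT$, let $\AC(\Sigma)$ consist of the functionals that are absolutely continuous with respect to a member of $\Sigma$. Let $\Delta$ be the norm-closed convex hull of the absolute values of the norm one functionals in $\A^\perp$. Theorems A and B of \cite{CT} state that $\Band\subset\AC(\Delta)$ if and only if the triple is what is there called \emph{analytic}, and that for analytic triples equality holds if and only if $\Band$ is a \emph{left band}, that is, stable under absolute continuity. Representing states do not figure in these results. In particular, \cite[Question 1]{CT} asks whether $\Band=\AC(\sR_0)$ for every regular unitarily invariant space $\cH$, where $\sR_0$ is the set of states on $\fT(\cH)$ representing the origin.

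Later work has gone in two directions. On the abstract side, Blecher and Clou\^atre \cite{BC} introduced an F.~and M.~Riesz property and a Forelli property relative to a set of states, proved them equivalent for weak-$*$ closed convex sets, and drew conclusions of Cole--Range type from them. Foks \cite[Theorem 4.5]{Foks}, extending a decomposition of Eschmeier for the polydisc, split Henkin functionals into an absolutely continuous and an annihilating part under three hypotheses, one of them being a Forelli property. On the concrete side, Chalmoukis and Hartz \cite{ChH2} proved that for complete Pick spaces the Henkin measures are those that are absolutely continuous with respect to a probability measure of finite energy.

In this paper we show that the F.~and M.~Riesz property is automatic for the sets of states that matter in Henkin theory. This lets us dispense with analyticity, answer the question of \cite{CT} affirmatively, and then sharpen the theorem of \cite{ChH2}. The material is arranged as follows.

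Section \ref{S:prelim} fixes notation. In Section \ref{S:riesz} we prove the F.~and M.~Riesz theorem (Theorem \ref{T:riesz}). A special case says that if $\chi$ is any character of $\A$ and $\sR_\chi$ is the set of its state extensions to $\fT$, then the supremum of the supports of the members of $\sR_\chi$ lies in $\A^{\perp\perp}$.

Section \ref{S:henkin} applies this to Henkin functionals. Let $\sS$ be the set of states on $\fT$ that agree on $\A$ with a weak-$*$ continuous functional on $\fW$. The following is part of Theorem \ref{T:general}.

\begin{theoremx}\label{T:A}
For every triple $\A\subset\fT\subset\fW$ we have
\[
\Band\subset\AC(\sS)+\A^\perp,
\]
and every norm-preserving extension to $\fT$ of a Henkin functional on $\A$ lies in $\AC(\sS)$. Moreover, $\Band=\AC(\sS)$ if and only if $\Band$ is a left band.
\end{theoremx}

We say that a character $\chi$ of $\A$ satisfies the \emph{maximum principle} if every net $(a_i)$ of contractions in $\A$ with $\chi(a_i)\to1$ converges to $I$ in the weak-$*$ topology of $\fW$. For Henkin characters this always holds when the weak-$*$ closure of $\A$ has no non-trivial projection. Theorems \ref{T:max} and \ref{T:cr} contain the following.

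\begin{theoremx}\label{T:B}
Let $\A\subset\fT\subset\fW$ be a triple and let $\chi$ be a character of $\A$.
\begin{enumerate}[{\rm (i)}]
\item $\Band\subset\AC(\sR_\chi)+\A^\perp$ if and only if $\chi$ satisfies the maximum principle.
\item $\Band=\AC(\sR_\chi)$ if and only if $\chi$ is Henkin, $\chi$ satisfies the maximum principle, and $\Band$ is a left band.
\end{enumerate}
\end{theoremx}

Both theorems have right-handed versions, involving the set $\Band^\dagger$ of adjoints. Example \ref{E:sharp} shows that, in the absence of the band property, the term $\A^\perp$ cannot be deleted and the inclusions may be strict.

In Section \ref{S:ex} we turn to the concrete triples of \cite{CT}, for which the band properties are known.

\begin{theoremx}\label{T:C}
Let $d\geq1$ be an integer.
\begin{enumerate}[{\rm (i)}]
\item For every regular unitarily invariant space $\cH$ on $\bB_d$, the triple $\A(\cH)\subset\fT(\cH)\subset B(\cH)$ satisfies $\Band=\Band^\dagger=\AC(\sR_0)$.
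\item For Popescu's non-commutative disc algebra, $\Band^\dagger=\AC(\sR_0)$.
\end{enumerate}
\end{theoremx}

Representing states also have function theoretic consequences. If $k$ is the kernel of $\cH$ and $\nu$ is a positive measure on $\bS_d$, then the \emph{potential} of $\nu$ is
\[
K\nu(z)=\int_{\bS_d}k(z,w)\,d\nu(w),\quad z\in\bB_d.
\]
The measure $\nu$ has finite energy exactly when $K\nu\in\cH$. By \cite[Proposition 2.9]{ChH2}, the capacity of a compact set $E\subset\bS_d$ in the sense of that paper is
\[
\capa(E)=\sup\{\|K\nu\|_\cH^{-2}:\nu\text{ is a probability measure on }E,\ K\nu\in\cH\},
\]
with $\sup\varnothing=0$. We compare it with the analytic capacity
\[
\gamma(E)=\sup\{\nu(E):\nu\text{ is a positive measure on }E,\ \|K\nu\|_{\Mult(\cH)}\leq1\}.
\]
The next result is found in Theorems \ref{T:potential} and \ref{T:capacity}.

\begin{theoremx}\label{T:D}
Let $\cH$ be a regular unitarily invariant complete Pick space on $\bB_d$. A measure $\mu$ on $\bS_d$ is Henkin for $\cH$ if and only if $|\mu|$ is equivalent to a positive measure whose potential is a multiplier, and if and only if $|\mu|$ is equivalent to a Carleson measure. Moreover, every compact set $E\subset\bS_d$ satisfies
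\[
\gamma(E)\leq\capa(E)\leq128\,\gamma(E).
\]
\end{theoremx}

For the standard Dirichlet type spaces, multiplier potentials can be obtained from classical potential theory; see \cite[Section 3]{ChH1} and the work of Cascante, F\`abrega and Ortega used there. That approach depends on $\re k$ and $|k|$ being comparable, which fails for the Drury--Arveson space. We show by example that in Theorem \ref{T:D} the complete Pick property cannot be omitted, and that $\Mult(\cH)$ cannot be replaced by $\A(\cH)$. We make no claim that the constant $128$ is optimal.

Finally, Section \ref{S:GW} settles a problem left open by Clou\^atre and Hartz \cite{ClH}: the Gleason--Whitney property of an inclusion of operator algebras forces the Lebesgue projection of the larger algebra into the bidual of the smaller one (Theorem \ref{T:GW}).

\section{Preliminaries on absolute continuity}\label{S:prelim}

\subsection{Support projections}
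We use the conventions of \cite[Section 2]{CT}. Let $\fT$ be a unital $\rC^*$-algebra. Each $\phi\in\fT^*$ has a unique weak-$*$ continuous extension to $\fT^{**}$, which we again denote by $\phi$. The polar decomposition provides a positive functional $|\phi|$ of norm $\|\phi\|$ and a partial isometry $v\in\fT^{**}$ with
\[
\phi=|\phi|(\cdot\,v)\qand|\phi|=\phi(\cdot\,v^*).
\]
The support projection of $|\phi|$ is denoted by $\fs_\phi\in\fT^{**}$. We say that $\phi$ is \emph{absolutely continuous} with respect to $\psi$, and write $\phi\ll\psi$, if $\fs_\phi\leq\fs_\psi$. For measures this is the usual notion \cite[Lemma 2.6]{CT}. We put $\phi^\dagger(t)=\ol{\phi(t^*)}$. A subset $X\subset\fT^*$ is a \emph{left band} if $\phi\ll\psi$ and $\psi\in X$ imply $\phi\in X$. It is a \emph{right band} if $X^\dagger$ is a left band.

The following facts are standard.

\begin{lemma}\label{L:support}
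Let $\fT$ be a unital $\rC^*$-algebra.
\begin{enumerate}[{\rm (i)}]
\item For $\phi\in\fT^*$ and a projection $e\in\fT^{**}$, the conditions $\fs_\phi\leq e$, $\phi=\phi(e\,\cdot)$ and $\|\phi\|=\|\phi(e\,\cdot)\|$ are equivalent.
\item If $\rho$ is a state on $\fT$ and $x\in\fT^{**}$ is a contraction with $\rho(x)=1$, then $x\fs_\rho=x^*\fs_\rho=\fs_\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The Schwarz inequality gives $\|\phi(p\,\cdot)\|^2\leq\|\phi\|\,|\phi|(p)$ for every projection $p$. Taking $p=I-e$ shows that the first condition implies the second, which clearly implies the third. Taking $p=e$ shows that the third condition implies $|\phi|(I-e)=0$, which is the first.

(ii) We have $\rho((I-x)^*(I-x))=\rho(x^*x)-1\leq0$, so $(I-x)\fs_\rho=0$. The same applies to $x^*$.
\end{proof}

\subsection{Subalgebras and their biduals}
Let $\A\subset\fT$ be a norm-closed subalgebra containing $I$. We identify $\A^{**}$ with the weak-$*$ closed subalgebra $\A^{\perp\perp}$ of $\fT^{**}$. A contractive homomorphism $\theta$ of $\A$ into a von Neumann algebra extends uniquely to a weak-$*$ continuous contractive homomorphism $\widetilde\theta$ on $\A^{\perp\perp}$ \cite[Section 2.5]{BLM}.

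An element $a\in\A$ is \emph{accretive} if $\re a=(a+a^*)/2$ is positive in $\fT$. In this case $I+a$ is invertible in $\A$, since
\[
\|I-t(I+a)\|^2\leq1-2t+t^2\|I+a\|^2<1
\]
for small $t>0$. Furthermore, $(I+a)^*(I+a)$ dominates both $I$ and $(I-a)^*(I-a)$, so
\begin{equation}\label{Eq:cayley}
\|(I+a)^{-1}\|\leq1\qand\|(I-a)(I+a)^{-1}\|\leq1.
\end{equation}

\section{Non-commutative measure theory: an F.~and M.~Riesz theorem}\label{S:riesz}

Throughout this section $\fT$ is a unital $\rC^*$-algebra, $\A\subset\fT$ is a norm-closed subalgebra containing $I$, and $\theta:\A\to\fM$ is a unital contractive homomorphism into a non-zero von Neumann algebra. Put
\[
\sS_\theta=\{\rho:\rho\text{ is a state on }\fT\text{ and }\rho|_\A=\omega\circ\theta\text{ for some }\omega\in\fM_*\}
\]
and
\[
\fr_\theta=\bigvee_{\rho\in\sS_\theta}\fs_\rho\in\fT^{**}.
\]
The functional $\omega$ is not required to be positive. The set $\sS_\theta$ is convex, and it is non-empty by the Hahn--Banach theorem, but we do not know it to be closed in any topology. If $\theta$ is a character $\chi$, then $\sS_\chi=\sR_\chi$.

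Our goal is to prove that $\fr_\theta\in\A^{\perp\perp}$. For a character of a uniform algebra this amounts to the abstract F.~and M.~Riesz theorem of Glicksberg and K\"onig--Seever \cite{Glicksberg},\cite{KS}, and our argument is modelled on Forelli's lemma \cite[Lemma 9.5.5]{Rudin}. In the non-commutative setting, a projection in $\A^{**}$ was attached to a character in \cite[Theorem B]{ClH}, under a Gleason--Whitney hypothesis. We depart from the classical proof in two ways: we use resolvents in place of exponentials, and we separate by means of a Hilbertian seminorm, which controls imaginary parts as well as real parts.

\begin{lemma}\label{L:separation}
Let $\phi$ be a positive functional on $\fT$ with $\phi(\fr_\theta)=0$. Let $\omega\in\fM_*$ be positive, and put
\[
p_\omega(a)=\omega(\theta(a)^*\theta(a))^{1/2},\quad a\in\A.
\]
For every $\eps>0$ there are $u\in\fT$ and $a\in\A$ such that
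\[
0\leq u\leq I,\quad\phi(I-u)<\eps,\quad\re a\geq u/\eps\qand p_\omega(a)<\eps.
\]
\end{lemma}
\begin{proof}
In the self-adjoint part of $\fT$, consider the convex sets
\begin{align*}
C&=\{t:t\leq\re b\text{ for some }b\in\A\text{ with }p_\omega(b)<\eps^2\},\\
D&=\{u:0\leq u\leq I,\ \phi(I-u)<\eps\}.
\end{align*}
It suffices to show that they meet, for then we may take $a=b/\eps$. Note that $I\in D$, that $C$ contains every $t\leq0$, and that $C$ is open because a small positive multiple of $I$ can be added to $b$.

Suppose that $C\cap D=\varnothing$. The Hahn--Banach theorem gives a self-adjoint $\rho\in\fT^*$ and a real number $c$ with
\[
\rho(t)<c\leq\rho(u),\quad t\in C,\ u\in D.
\]
Since $C$ contains the negative cone, $c>0$ and $\rho$ is positive. Since $\rho(I)\geq c$, we may rescale so that $\rho$ is a state. If $b\in\A$ and $p_\omega(b)<\eps^2$, then $\re\rho(b)<c$. By homogeneity,
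\[
|\rho(b)|\leq c\,\eps^{-2}p_\omega(b),\quad b\in\A.
\]
Let $(\pi,\xi)$ be the GNS pair of $\omega$, so that $\pi$ is normal and $p_\omega(b)=\|\pi(\theta(b))\xi\|$. By the last inequality there is a vector $\eta$ with $\rho(b)=\langle\pi(\theta(b))\xi,\eta\rangle$ for all $b\in\A$. Hence $\rho\in\sS_\theta$, and so $\rho(I-\fr_\theta)=0$.

By Kaplansky's density theorem there is a net $(u_i)$ of positive contractions in $\fT$ converging weak-$*$ to $I-\fr_\theta$. Then $\phi(I-u_i)\to\phi(\fr_\theta)=0$, so that eventually $u_i\in D$. But $\rho(u_i)\to0<c$, a contradiction.
\end{proof}

\begin{lemma}\label{L:forelli}
Let $\phi$ and $\omega$ be as in Lemma \ref{L:separation}. For every $\delta>0$ there is a contraction $f\in\A$ with $\phi(ff^*)<\delta$ and $p_\omega(I-f)<\delta$.
\end{lemma}
\begin{proof}
Choose $\eps>0$ with $(1+\|\phi\|)\eps<\delta$, and let $u,a$ be given by Lemma \ref{L:separation}. By \eqref{Eq:cayley}, $f=(I+a)^{-1}$ is a contraction in $\A$. Since $I-f=fa$ and $\theta$ is a contractive homomorphism, $p_\omega(I-f)\leq p_\omega(a)<\delta$.

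Put $w=I+u/\eps$. Then
\[
f^*wf\leq f^*\re(I+a)f=\re f\leq I.
\]
Thus $w^{1/2}f$ is a contraction, and hence $w^{1/2}ff^*w^{1/2}\leq I$. It follows that
\[
ff^*\leq w^{-1}\leq\eps I+(I-u).
\]
The second inequality holds because the convex function $x\mapsto\eps/(\eps+x)$ is at most $\eps+1-x$ at both endpoints of $[0,1]$. Therefore $\phi(ff^*)\leq(1+\|\phi\|)\eps<\delta$.
\end{proof}

Here is the main result of the section.

\begin{theorem}\label{T:riesz}
Let $\fT$ be a unital $\rC^*$-algebra, let $\A\subset\fT$ be a norm-closed subalgebra containing $I$, and let $\theta:\A\to\fM$ be a unital contractive homomorphism into a non-zero von Neumann algebra.
\begin{enumerate}[{\rm (i)}]
\item If $x\in\A^{\perp\perp}$ is a contraction with $\widetilde\theta(x)=I$, then $x\fr_\theta=\fr_\theta x=\fr_\theta$.
\item We have $\fr_\theta\in\A^{\perp\perp}$ and $\widetilde\theta(\fr_\theta)=I$. Thus $\fr_\theta$ is the smallest projection in $\A^{\perp\perp}$ that $\widetilde\theta$ maps to $I$.
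\item We have $\AC(\sS_\theta)=\{\phi\in\fT^*:\fs_\phi\leq\fr_\theta\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\rho\in\sS_\theta$, say $\rho|_\A=\omega\circ\theta$ with $\omega\in\fM_*$. By weak-$*$ continuity, $\rho=\omega\circ\widetilde\theta$ on $\A^{\perp\perp}$, so $\rho(x)=\omega(I)=\rho(I)=1$. By Lemma \ref{L:support}, $(I-x)\fs_\rho=(I-x^*)\fs_\rho=0$. As $\rho$ was arbitrary, $(I-x)\fr_\theta=(I-x^*)\fr_\theta=0$.

(ii) Consider all $i=(\phi,\omega,\delta)$ as in Lemma \ref{L:forelli}, directed by letting $\phi$ and $\omega$ increase and $\delta$ decrease. That lemma yields a net $(f_i)$ of contractions in $\A$ such that
\[
\lim_i\phi(f_if_i^*)=0\qand\lim_ip_\omega(I-f_i)=0
\]
for every positive $\phi\in\fT^*$ with $\phi(\fr_\theta)=0$ and every positive $\omega\in\fM_*$. Let $x\in\A^{\perp\perp}$ be a weak-$*$ cluster point of the net. Then $\|x\|\leq1$, and the second limit together with the Schwarz inequality gives $\widetilde\theta(x)=I$. By (i), $\fr_\theta x=\fr_\theta$.

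Put $e=I-\fr_\theta$ and let $\psi$ be a state on $\fT$. The positive functional $\psi(e\cdot e)$ vanishes at $\fr_\theta$, so
\[
|\psi(ef_i)|^2\leq\psi(ef_if_i^*e)\to0.
\]
Hence $\psi(ex)=0$ for all states $\psi$, which means that $ex=0$. We conclude that $x=\fr_\theta x+ex=\fr_\theta$. Minimality follows from (i).

(iii) One inclusion is clear. Assume that $\fs_\phi\leq\fr_\theta$. Since $\sS_\theta$ is convex, the projections $\fs_\rho$ with $\rho\in\sS_\theta$ are directed upwards, and they increase to $\fr_\theta$. Thus there are $\rho_n\in\sS_\theta$ with $|\phi|(I-\fs_{\rho_n})\to0$. Write $\rho_n|_\A=\omega_n\circ\theta$ with $\omega_n\in\fM_*$, and choose $c_n>0$ with $\sum c_n=1$ and $\sum c_n\|\omega_n\|<\infty$. Then $\rho=\sum c_n\rho_n$ belongs to $\sS_\theta$, and $\fs_\rho\geq\fs_{\rho_n}$ for all $n$. So $|\phi|(I-\fs_\rho)=0$, that is, $\phi\ll\rho$.
\end{proof}

Since $\A^{\perp\perp}$ is an algebra, we obtain the following at once.

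\begin{corollary}\label{C:FM}
If $\phi\in\A^\perp$, then $\phi(\fr_\theta\,\cdot)$ and $\phi(\cdot\,\fr_\theta)$ lie in $\A^\perp$. In particular, for every character $\chi$, the algebra $\A$ has the F.~and M.~Riesz property of \cite{BC} with respect to $\sR_\chi$.
\end{corollary}

\section{Non-commutative Henkin theory}\label{S:henkin}

\subsection{Arbitrary triples}
Fix a triple $\A\subset\fT\subset\fW$ and let $\iota:\A\to\fW$ be the inclusion. The set $\sS$ of the introduction is $\sS_\iota$. We write $\fr=\fr_\iota$ and $\J=\ker\widetilde\iota$, which is an ideal of $\A^{\perp\perp}$. Every weak-$*$ cluster point in $\fT^{**}$ of a bounded net in $\A$ that is weak-$*$ null in $\fW$ belongs to $\J$. Conversely, by Goldstine's theorem every element of $\J$ is the limit of such a net. Therefore
\begin{equation}\label{Eq:J}
\Band=\{\phi\in\fT^*:\phi(\J)=\{0\}\}.
\end{equation}
Clearly $\sS\subset\Band$. By Theorem \ref{T:riesz}, $I-\fr$ is the largest projection in $\J$.

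\begin{theorem}\label{T:general}
The following statements hold for every triple $\A\subset\fT\subset\fW$.
\begin{enumerate}[{\rm (i)}]
\item If $\phi\in\Band$, then $\phi(\fr\cdot\fr)\in\AC(\sS)\cap\AC(\sS)^\dagger$ and $\phi-\phi(\fr\cdot\fr)\in\A^\perp$.
\item If $\phi\in\Band$ and $\|\phi\|=\|\phi|_\A\|$, then $\phi,\phi^\dagger\in\AC(\sS)$. This applies in particular to all positive $\phi\in\Band$.
\item $\Band=\AC(\sS)$ if and only if $\Band$ is a left band.
\item $\Band^\dagger=\AC(\sS)$ if and only if $\Band$ is a right band.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The first assertion follows from Lemma \ref{L:support} and Theorem \ref{T:riesz}(iii). For $a\in\A$ we have
\[
a-\fr a\fr=(I-\fr)a+\fr a(I-\fr)\in\J,
\]
so the second follows from \eqref{Eq:J}.

(ii) By (i), $\|\phi\|=\|\phi|_\A\|\leq\|\phi(\fr\cdot\fr)\|$. Hence both $\phi(\fr\,\cdot)$ and $\phi^\dagger(\fr\,\cdot)=\phi(\cdot\,\fr)^\dagger$ have norm $\|\phi\|$. Now apply Lemma \ref{L:support} and Theorem \ref{T:riesz}(iii).

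(iii) The set $\AC(\sS)$ is a left band by definition. Conversely, let $\Band$ be a left band. Then $\AC(\sS)\subset\Band$ because $\sS\subset\Band$. If $\phi\in\Band$, then $|\phi|\in\Band$, so $|\phi|\in\AC(\sS)$ by (ii). Since $\phi\ll|\phi|$, we get $\phi\in\AC(\sS)$.

(iv) The sets $\Band$ and $\Band^\dagger$ have the same positive elements, so the proof of (iii) applies to $\Band^\dagger$.
\end{proof}

Let us indicate how the main implication of \cite[Theorem A]{CT} is contained in this. Assume that $\A\neq\fT$ and put $\fr_\Delta=\bigvee_{\delta\in\Delta}\fs_\delta$. The projection $I-\fr_\Delta$ annihilates $\AC(\Delta)$, which contains $\A^\perp$, so it lies in $\A^{\perp\perp}$. Analyticity of the triple means that a bounded net in $\A$ along which all members of $\AC(\Delta)$ tend to $0$ is weak-$*$ null in $\fW$. By Goldstine's theorem this forces $I-\fr_\Delta\in\J$, whence $\fr\leq\fr_\Delta$ and
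\[
\Band\subset\AC(\sS)+\A^\perp\subset\AC(\Delta).
\]

\subsection{Representing states}
We now determine when $\sS$ can be replaced by the representing states of a single character.

\begin{theorem}\label{T:max}
Let $\A\subset\fT\subset\fW$ be a triple and let $\chi$ be a character of $\A$. The following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\chi$ satisfies the maximum principle.
\item $\fr\leq\fr_\chi$.
\item $\Band\subset\AC(\sR_\chi)+\A^\perp$.
\item Every state in $\Band$ belongs to $\AC(\sR_\chi)$.
\end{enumerate}
They hold if $\chi$ is Henkin and the only projections in the weak-$*$ closure of $\A$ in $\fW$ are $0$ and $I$.
\end{theorem}
\begin{proof}
We use Theorem \ref{T:riesz} for both $\iota$ and $\chi$.

(i)$\Rightarrow$(ii): Choose contractions $a_i\in\A$ converging weak-$*$ to $\fr_\chi\in\A^{\perp\perp}$. Then $\chi(a_i)\to\widetilde\chi(\fr_\chi)=1$, so $\widetilde\iota(\fr_\chi)=I$ by (i). The minimality of $\fr$ gives (ii).

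(ii)$\Rightarrow$(i): Let $(a_i)$ be a net of contractions in $\A$ with $\chi(a_i)\to1$, and let $x\in\A^{\perp\perp}$ be any weak-$*$ cluster point. Then $x\fr_\chi=\fr_\chi$, so $x\fr=\fr$. Applying $\widetilde\iota$, we find $\widetilde\iota(x)=I$. By compactness, $a_i\to I$ weak-$*$ in $\fW$.

(ii)$\Rightarrow$(iii),(iv): We have $\AC(\sS)\subset\AC(\sR_\chi)$, so Theorem \ref{T:general} applies.

(iii)$\Rightarrow$(ii) and (iv)$\Rightarrow$(ii): The projection $I-\fr_\chi$ annihilates both $\AC(\sR_\chi)$ and $\A^\perp$. Under either assumption it therefore annihilates $\sS$, so that $\fr\leq\fr_\chi$.

For the last assertion, note that $\widetilde\iota(\fr_\chi)$ is a contractive idempotent, hence a projection, in the weak-$*$ closure of $\A$. If $\chi$ is Henkin, then this projection is non-zero, because $\widetilde\chi$ vanishes on $\J$ while $\widetilde\chi(\fr_\chi)=1$. So it equals $I$, and (ii) follows.
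\end{proof}

Statement (iii) is the decomposition obtained in \cite[Theorem 4.5]{Foks} under additional hypotheses, among them a Forelli property and the inclusion $\AC(\sR_\chi)\subset\Band$. (The reference state there is not required to be multiplicative on $\A$.) We come to the Cole--Range theorem.

\begin{theorem}\label{T:cr}
Let $\A\subset\fT\subset\fW$ be a triple and let $\chi$ be a character of $\A$.
\begin{enumerate}[{\rm (i)}]
\item $\Band=\AC(\sR_\chi)$ if and only if $\chi$ is Henkin, $\chi$ satisfies the maximum principle, and $\Band$ is a left band.
\item $\Band^\dagger=\AC(\sR_\chi)$ if and only if $\chi$ is Henkin, $\chi$ satisfies the maximum principle, and $\Band$ is a right band.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\chi$ is Henkin, then $\sR_\chi\subset\Band$, so $\fr_\chi\leq\fr$ by Theorem \ref{T:general}(ii). If the maximum principle holds as well, then $\fr_\chi=\fr$ by Theorem \ref{T:max}, and so $\AC(\sR_\chi)=\AC(\sS)$. Sufficiency in both statements now follows from Theorem \ref{T:general}.

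Conversely, each of the two equalities implies the corresponding band property. It also implies that the non-empty set $\sR_\chi$ lies in $\Band$, so that $\chi$ is Henkin, and that condition (iv) of Theorem \ref{T:max} holds.
\end{proof}

Without the band property, neither inclusion between $\Band$ and $\AC(\sR_\chi)$ need hold, even for uniform algebras.

\begin{example}\label{E:sharp}
Let $m$ be normalized arclength measure on the unit circle $\bT$. In both triples below, evaluation $\chi$ at the origin is weak-$*$ continuous and satisfies the maximum principle, so that $\AC(\sR_\chi)=\AC(\sS)$.

(a) Consider $\rA(\bD^2)\subset\rC(\bT^2)\subset L^\infty(\bT^2)$. The measure $(z_1m)\times\delta_1$ annihilates $\rA(\bD^2)$, and so lies in $\Band$. It is singular to every representing measure, since the second marginal of such a measure is $m$. Thus $\Band\not\subset\AC(\sR_\chi)$.

(b) Let $b$ be a Blaschke product whose zero set $Z$ contains $0$ and accumulates at every point of $\bT$. Consider $\rA(\bD)\subset\rC(Z\cup\bT)\subset\ell^\infty(Z)$. The functions $b_s(z)=b(sz)$ tend to $0$ weak-$*$ in $\ell^\infty(Z)$ as $s\to1$, whereas $\int b_s\ol b\,dm\to1$. Thus $\ol b\,m\in\AC(\sR_\chi)\setminus\Band$.
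\qed
\end{example}

\section{Examples}\label{S:ex}

\subsection{Algebras of multipliers on the ball}
A \emph{regular unitarily invariant space} is a reproducing kernel Hilbert space $\cH$ on $\bB_d$ with kernel
\[
k(z,w)=k_w(z)=\sum_{n=0}^\infty a_n\langle z,w\rangle^n,
\]
where $a_0=1$, $a_n>0$ and $a_n/a_{n+1}\to1$. We recall some standard facts, for which see \cite[Subsection 2.1]{DH}. We identify a multiplier $f$ with the operator $M_f$. The multiplier algebra $\Mult(\cH)$ is weak-$*$ closed in $B(\cH)$, it consists of holomorphic functions, its norm dominates the supremum norm, and its closed balls are closed under pointwise limits. The norm closure $\A(\cH)$ of the polynomials contains all functions holomorphic near $\ol{\bB_d}$. The algebra $\fT(\cH)=\rC^*(\A(\cH))$ admits a surjective $*$-homomorphism $q$ onto $\rC(\bS_d)$ with $q(M_f)=f|_{\bS_d}$ for $f\in\A(\cH)$.

For the triple $\A(\cH)\subset\fT(\cH)\subset B(\cH)$, the set $\Band$ is both a left and a right band. This is \cite[Theorem C(ii)]{CT}, and it rests on \cite[Lemma 3.3]{BHM}. For $\lambda\in\bB_d$, let $\sR_\lambda$ be the set of states on $\fT(\cH)$ extending evaluation at $\lambda$. The case $\lambda=0$ of the next result answers \cite[Question 1]{CT}.

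\begin{theorem}\label{T:AH}
Let $\cH$ be a regular unitarily invariant space on $\bB_d$ and let $\lambda\in\bB_d$. Then $\Band=\Band^\dagger=\AC(\sR_\lambda)$.
\end{theorem}
\begin{proof}
Evaluation at $\lambda$ is given by the vector state of $k_\lambda/\|k_\lambda\|$, so it is Henkin. An idempotent holomorphic function on $\bB_d$ is constant, so the maximum principle holds by Theorem \ref{T:max}. Now apply Theorem \ref{T:cr}.
\end{proof}

We next express this in terms of measures; all our measures are finite Borel measures. For a measure $\mu$ on $\bS_d$, put $\phi_\mu(t)=\int q(t)\,d\mu$, and call $\mu$ \emph{Henkin for $\cH$} if $\phi_\mu\in\Band$. Theorem \ref{T:AH} applies in particular to the measures of \cite{Hartz}: although singular to all representing measures, they are absolutely continuous with respect to representing states.

In keeping with Section \ref{S:prelim}, a function $a\in\A(\cH)$ is called accretive if the \emph{operator} $M_a$ has positive real part. This implies that $\re a\geq0$ on $\ol{\bB_d}$. We say that a positive measure $\tau$ on $\bS_d$ is \emph{subrepresenting} if
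\[
\int_{\bS_d}\re a\,d\tau\leq\re a(0)\quad\text{for every accretive }a\in\A(\cH).
\]
This property passes to smaller positive measures.

\begin{corollary}\label{C:sub}
Let $\cH$ be a regular unitarily invariant space. A positive measure $\tau$ is subrepresenting if and only if $\phi_\tau\leq\rho$ for some $\rho\in\sR_0$. A measure is Henkin for $\cH$ if and only if it is absolutely continuous with respect to a subrepresenting measure.
\end{corollary}
\begin{proof}
If $\phi_\tau\leq\rho\in\sR_0$, then $\tau$ is clearly subrepresenting. Conversely, let $\tau$ be subrepresenting and put $\psi(a)=a(0)-\int a\,d\tau$ for $a\in\A(\cH)$. Since $\|a\|-a$ is accretive, $\re\psi(a)\leq\|a\|\psi(1)$, and so $\|\psi\|=\psi(1)$. A norm-preserving extension $\psi'$ to $\fT(\cH)$ is therefore positive, and $\phi_\tau+\psi'\in\sR_0$.

Let $\fz\in\fT(\cH)^{**}$ be the central projection with $\ker q^{**}=\fT(\cH)^{**}(I-\fz)$. Then $q^{**}$ identifies $\fT(\cH)^{**}\fz$ with $\rC(\bS_d)^{**}$. Consequently the functionals $\phi_\mu$ are exactly those with support below $\fz$, and $\phi_\mu\ll\phi_\tau$ if and only if $\mu\ll\tau$.

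If $\mu\ll\tau$ with $\tau$ subrepresenting, then $\phi_\mu\in\AC(\sR_0)=\Band$. Conversely, let $\mu$ be Henkin. By Theorem \ref{T:AH}, $\phi_\mu\ll\rho$ for some $\rho\in\sR_0$. Write $\rho(\fz\,\cdot)=\phi_\tau$. Then $0\leq\phi_\tau\leq\rho$ and $\fs_{\phi_\mu}\leq\fz\fs_\rho=\fs_{\phi_\tau}$. So $\tau$ is subrepresenting and $\mu\ll\tau$.
\end{proof}

We record two estimates for subrepresenting measures. The first is a version of Kolmogorov's weak type inequality, and a classical proof carries over.

\begin{lemma}\label{L:weak}
Let $\tau$ be subrepresenting and let $a\in\A(\cH)$ be accretive with $a(0)$ real. Then
\[
\tau(\{|a|\geq t\})\leq\frac{2a(0)}{t},\quad t>0.
\]
\end{lemma}
\begin{proof}
By scaling we may take $t=1$. The function $f=a/(1+a)=1-(1+a)^{-1}$ is an accretive element of $\A(\cH)$ by \eqref{Eq:cayley}. At points of $\bS_d$ where $|a|\geq1$ we have
\[
\re f=\frac{|a|^2+\re a}{|a|^2+2\re a+1}\geq\frac12.
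\]
Hence $\tau(\{|a|\geq1\})\leq2\int\re f\,d\tau\leq2f(0)\leq2a(0)$.
\end{proof}

For the second, note that a positive measure $\nu$ with $K\nu\in\cH$ satisfies
\begin{equation}\label{Eq:energy}
\int_{\bS_d}f\,d\nu=\langle f,K\nu\rangle_\cH,\quad f\in\A(\cH).
\end{equation}
Indeed, $K\nu=\sum_\alpha\|z^\alpha\|_\cH^{-2}\big(\int\ol{w}^\alpha d\nu\big)z^\alpha$, so the identity holds for monomials.

\begin{lemma}\label{L:mass}
Every compact set $E\subset\bS_d$ carries a subrepresenting measure $\tau$ with $\tau(E)\geq\capa(E)/4$.
\end{lemma}
\begin{proof}
We may assume $E\neq\varnothing$. For real-valued $g\in\rC(E)$ put
\[
P(g)=\inf\{\re a(0):a\in\A(\cH)\text{ is accretive and }\re a\geq g\text{ on }E\}.
\]
Then $P$ is sublinear, and $P(g)=0$ when $g\leq0$. By the Hahn--Banach theorem there is a linear functional $L\leq P$ with $L(1)=P(1)$. It is positive, so it is given by a positive measure $\tau$ on $E$ of mass $P(1)$. For accretive $a$ we have $L(\re a|_E)\leq\re a(0)$, so $\tau$ is subrepresenting.

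Let $a$ be accretive with $\re a\geq1$ on $E$. After subtracting an imaginary constant, we may assume that $a(0)$ is real. Put $f=a/(1+a)$, so that $\re f\geq1/2$ on $E$. By \eqref{Eq:cayley}, $1-2f$ is a contractive multiplier, whence $\|1-2f\|_\cH\leq1$. Expanding this gives $\|f\|_\cH^2\leq f(0)\leq a(0)$. If $\nu$ is a probability measure on $E$ with $K\nu\in\cH$, then \eqref{Eq:energy} yields
\[
\frac14\leq\Big|\int f\,d\nu\Big|^2\leq a(0)\|K\nu\|_\cH^2.
\]
Since $a$ and $\nu$ were arbitrary, $\capa(E)\leq4P(1)$.
\end{proof}

\subsection{Complete Pick spaces}
A regular unitarily invariant space $\cH$ is a \emph{complete Pick space} when $1-1/k$ is a positive kernel. Equivalently, $1-1/k$ is a power series in $\langle z,w\rangle$ with non-negative coefficients. The Drury--Arveson space and the Dirichlet space are examples.

The complete Pick property enters through the next lemma. Closely related positivity phenomena appear in Jury's work on Herglotz classes \cite{Jury} and in the study of Sarason functions in \cite{AHMR}.

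\begin{lemma}\label{L:herglotz}
Let $\cH$ be a regular unitarily invariant complete Pick space. The map $\lambda\mapsto M_{k_\lambda}$ is norm continuous on $\bB_d$. If $0<s<1$ and $S$ is a positive trace class operator on $\cH$, then the function
\[
F_S(w)=\tr(M_{k_{sw}}^*S),\quad w\in\ol{\bB_d},
\]
is an accretive element of $\A(\cH)$ with $F_S(0)=\tr S$.
\end{lemma}
\begin{proof}
Write $1-1/k(z,w)=\sum_jb_j(z)\ol{b_j(w)}$, where the $b_j$ are scalar multiples of distinct monomials, of degrees $n_j\geq1$. Since $k(z,w)(1-\sum_jb_j(z)\ol{b_j(w)})=1$ is a positive kernel, we have $\sum_jM_{b_j}M_{b_j}^*\leq I$. For a finite set $J$ of indices, the operator $\sum_{j\in J}s^{n_j}M_{b_j}\otimes M_{b_j}^*$ on $\cH\otimes\cH$ is the product of the contractive row $(M_{b_j}\otimes I)_{j\in J}$, the diagonal matrix with entries $s^{n_j}$, and the contractive column $(I\otimes M_{b_j}^*)_{j\in J}$. So its norm is at most $\max_{j\in J}s^{n_j}$. Each degree occurs only finitely often, so
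\[
T=\sum_js^{n_j}M_{b_j}\otimes M_{b_j}^*
\]
converges in norm and $\|T\|\leq s$. Hence $R=(I-T)^{-1}$ belongs to the algebra
\[
\cC=\ol{\operatorname{span}}\{M_f\otimes M_g^*:f,g\in\A(\cH)\},
\]
and $\re R=R^*\re(I-T)R\geq0$.

For $w\in\bB_d$, slice the first tensor factor with the vector state of $k_w/\|k_w\|$. This contractive map sends $M_f\otimes Y$ to $f(w)Y$, so it is multiplicative on $\cC$. It sends $T$ to
\[
\sum_jb_j(sw)M_{b_j}^*=M_{1-1/k_{sw}}^*,
\]
and therefore sends $R$ to $M_{k_{sw}}^*$. The last series converges in norm, uniformly in $w$, and its sum has norm at most $s$. Thus $\lambda\mapsto M_{k_\lambda}$ is norm continuous on $s\bB_d$ for each $s<1$.

Finally, the slice map $X\otimes Y\mapsto\tr(YS)X$ is bounded and positive, and it carries $\cC$ into $\A(\cH)$. It therefore sends $R$ to $M_G$ for some accretive $G\in\A(\cH)$. Applying the two slice maps in either order, we see that $G=F_S$ on $\bB_d$, and by continuity on $\ol{\bB_d}$. Since $k_0=1$, we have $F_S(0)=\tr S$.
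\end{proof}

We now dualize the weak type inequality. The method is familiar from the theory of analytic capacity, where it is associated with Davie and {\O}ksendal \cite{DO}. Here trace class operators take the place of measures.

\begin{proposition}\label{P:dual}
Let $\cH$ be a regular unitarily invariant complete Pick space, let $\tau$ be subrepresenting, and let $E\subset\bS_d$ be a Borel set. There is a Borel function $h$ such that
\[
0\leq h\leq\mathbf 1_E,\quad\int h\,d\tau\geq\frac{\tau(E)}2\qand\|K(h\tau)\|_{\Mult(\cH)}\leq16.
\]
\end{proposition}
\begin{proof}
We may assume that $c=\tau(E)>0$. The set
\[
U=\Big\{h\in L^\infty(\tau):0\leq h\leq\mathbf 1_E,\ \int h\,d\tau\geq c/2\Big\}
\]
is non-empty, convex and weak-$*$ compact. Fix $0<s<1$, and for $h\in U$ put
\[
\Gamma(h)=\int_{\bS_d}h(w)M_{k_{sw}}^*\,d\tau(w).
\]
Then $\Gamma(h)^*$ is multiplication by $z\mapsto K(h\tau)(sz)$. Define $F_S$ as in Lemma \ref{L:herglotz}, now for every trace class operator $S$. Since $\tr(\Gamma(h)S)=\int hF_S\,d\tau$, the set $\Gamma(U)\subset B(\cH)$ is convex and weak-$*$ compact.

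We claim that $\Gamma(U)$ meets the closed ball of radius $16$. If not, the separation theorem gives $S$ of trace norm $1$ with
\begin{equation}\label{Eq:sep}
\re\int hF_S\,d\tau>16,\quad h\in U.
\end{equation}
Write $S=S_1-S_2+iS_3-iS_4$ with $S_j\geq0$ and $\sum_j\tr S_j\leq2$. By Lemmas \ref{L:weak} and \ref{L:herglotz},
\[
\tau(\{|F_S|\geq32/c\})\leq\sum_{j=1}^4\tau(\{|F_{S_j}|\geq8/c\})\leq\frac c4\sum_{j=1}^4\tr S_j\leq\frac c2.
\]
Thus $G=\{w\in E:|F_S(w)|<32/c\}$ satisfies $\tau(G)\geq c/2$. The function $h=\frac{c}{2\tau(G)}\mathbf 1_G$ then lies in $U$, and $|\int hF_S\,d\tau|\leq16$. This contradicts \eqref{Eq:sep} and proves the claim.

Hence for each $s$ there is $h_s\in U$ such that $z\mapsto K(h_s\tau)(sz)$ has multiplier norm at most $16$. Along a subnet with $s\to1$, the functions $h_s$ converge weak-$*$ to some $h\in U$. For fixed $z\in\bB_d$ we have $k(sz,\cdot)\to k(z,\cdot)$ uniformly on $\bS_d$, so $K(h_s\tau)(sz)\to K(h\tau)(z)$ along this subnet. It follows that $\|K(h\tau)\|_{\Mult(\cH)}\leq16$.
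\end{proof}

A positive measure $\nu$ on $\bS_d$ is a \emph{Carleson measure} for $\cH$ if there is $C$ with $\int|p|^2d\nu\leq C\|p\|_\cH^2$ for all polynomials $p$. Two positive measures are \emph{equivalent} if they have the same null sets.

\begin{theorem}\label{T:potential}
Let $\cH$ be a regular unitarily invariant complete Pick space and let $\mu$ be a measure on $\bS_d$. The following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\mu$ is Henkin for $\cH$.
\item $|\mu|$ is equivalent to a positive measure $\nu$ with $K\nu\in\Mult(\cH)$.
\item $|\mu|$ is equivalent to a positive measure $\nu$ with $K\nu$ bounded on $\bB_d$.
\item $|\mu|$ is equivalent to a Carleson measure $\nu$ for $\cH$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): By Corollary \ref{C:sub}, $\mu\ll\tau$ for some subrepresenting $\tau$. After restricting $\tau$ to the set where $d|\mu|/d\tau>0$, we may assume that $\tau$ is equivalent to $|\mu|$. Put $E_1=\bS_d$. Given $E_n$, let $h_n$ be the function that Proposition \ref{P:dual} provides for $E_n$, and put $E_{n+1}=\{w\in E_n:h_n(w)=0\}$. Since $h_n\leq1$, we have $\tau(E_{n+1})\leq\tau(E_n)/2$. Thus $h=\sum_n2^{-n}h_n$ is strictly positive $\tau$-almost everywhere. The measure $\nu=h\tau$ is equivalent to $|\mu|$, and $\|K\nu\|_{\Mult(\cH)}\leq16$.

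(ii)$\Rightarrow$(iii): Multipliers are bounded.

(iii)$\Rightarrow$(iv): This is the Schur test for the kernel $\re k$; compare \cite{ARS}. We may assume that $|K\nu|\leq1$. Since $|1-1/k|<1$, we have $\re k\geq0$. For real-valued $g\in L^2(\nu)$ and $0<s<1$, the inequality $2g(z)g(w)\leq g(z)^2+g(w)^2$ gives
\begin{align*}
\Big\|\int g(w)k_{sw}\,d\nu(w)\Big\|_\cH^2&=\iint\re k(sz,sw)\,g(z)g(w)\,d\nu(w)\,d\nu(z)\\
&\leq\int g(z)^2\re K\nu(s^2z)\,d\nu(z)\leq\|g\|_{L^2(\nu)}^2.
\end{align*}
On complex-valued functions, the map $g\mapsto\int g(w)k_{sw}\,d\nu(w)$ therefore has norm at most $\sqrt2$. Its adjoint is $f\mapsto f(s\,\cdot)$. Letting $s\to1$, we get $\int|p|^2d\nu\leq2\|p\|_\cH^2$ for all polynomials $p$.

(iv)$\Rightarrow$(i): There is $g\in\cH$ with $\int p\,d\nu=\langle p,g\rangle=\langle M_p1,g\rangle$ for all polynomials $p$, so $\nu$ is Henkin. By Corollary \ref{C:sub}, so is $\mu$.
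\end{proof}

\begin{theorem}\label{T:capacity}
Let $\cH$ be a regular unitarily invariant complete Pick space and let $E\subset\bS_d$ be compact. Then $\gamma(E)\leq\capa(E)\leq128\,\gamma(E)$.
\end{theorem}
\begin{proof}
Let $\nu\neq0$ be a positive measure on $E$ with $\|K\nu\|_{\Mult(\cH)}\leq1$. Then $K\nu\in\cH$, and by \eqref{Eq:energy},
\[
\|K\nu\|_\cH^2=\lim_{s\to1}\int K\nu(sw)\,d\nu(w)\leq\nu(E).
\]
Testing with the probability measure $\nu/\nu(E)$ gives $\capa(E)\geq\nu(E)$. This proves the first inequality.

For the second, take $\tau$ from Lemma \ref{L:mass} and then $h$ from Proposition \ref{P:dual}. The measure $h\tau/16$ is admissible for $\gamma(E)$, and its mass is at least $\tau(E)/32\geq\capa(E)/128$.
\end{proof}

The next two examples mark the limits of these theorems. First, the potentials cannot be taken in $\A(\cH)$.

\begin{example}\label{E:continuous}
Let $\cH$ be the Hardy space on the disc, and let $E\subset\bT$ be closed and nowhere dense with $m(E)>0$. The measure $\mathbf 1_Em$ is Henkin. If $\nu$ is a positive measure on $E$ with $K\nu\in\rA(\bD)$, then its Poisson integral $2\re K\nu-\nu(E)$ is continuous on $\ol\bD$. So $\nu$ has a continuous density vanishing off $E$, and $\nu=0$.
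\qed
\end{example}

Second, without the complete Pick property even the description by finite energy fails, whereas Theorem \ref{T:AH} remains valid. The example is in the spirit of one of Davidson and Hartz \cite{DH}, who constructed an unbounded kernel with no non-empty totally null set.

\begin{example}\label{E:nonpick}
Let $d=1$. Put $N_1=0$ and $N_{j+1}=N_j+2j^2$, and define
\[
\log a_n=\frac1j\min\{n-N_j,N_{j+1}-n\},\quad N_j\leq n\leq N_{j+1}.
\]
Then $a_0=1$, $a_n\geq1$ and $a_n/a_{n+1}\to1$. With respect to the orthonormal basis $e_l=\sqrt{a_l}z^l$ we have $\langle M_fe_l,e_{l+n}\rangle=\widehat f(n)\sqrt{a_l/a_{l+n}}$. Given $n\geq1$, take $j=\lceil\sqrt n\rceil$ and $l=N_{j+1}-n$. Then $a_l/a_{l+n}=e^{n/j}\geq e^{\sqrt n/2}$, so that
\[
|\widehat f(n)|\leq e^{-\sqrt n/4}\|M_f\|,\quad f\in\A(\cH).
\]
Bounded weak-$*$ null nets in $\A(\cH)$ therefore tend to $0$ uniformly on $\bT$, and every measure is Henkin. On the other hand, a positive measure $\nu$ with $K\nu\in\cH$ satisfies $\sum_{n\geq0}|\widehat\nu(n)|^2\leq\|K\nu\|_\cH^2<\infty$, so $\nu\ll m$. Hence no point mass is absolutely continuous with respect to a positive measure of finite energy.
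\qed
\end{example}

\subsection{Popescu's non-commutative disc algebra}
Let $\fF^2_d$ be the full Fock space over $\bC^d$, with orthonormal basis $(e_w)$ indexed by the words in $d$ letters. Let $\fA_d$ be the unital norm-closed algebra generated by the left creation operators, and let $\fT_d=\rC^*(\fA_d)$. Let $\sR_0$ be the set of states on $\fT_d$ extending the character $\chi(a)=\langle ae_\varnothing,e_\varnothing\rangle$.

For the triple $\fA_d\subset\fT_d\subset B(\fF^2_d)$, the set $\Band$ is a right band \cite[Theorem C(iii)]{CT}. In \cite[Subsection 5.3]{CT}, $\Band^\dagger$ is described using the norm closure of $\{\rho(b^*\cdot b):\rho\in\sR_0,\ b\in\fA_d\}$. We show that $\sR_0$ itself suffices. This is akin to the role played by wandering vectors in the structure theory of free semigroup algebras \cite{DKP}.

\begin{theorem}\label{T:popescu}
For the triple $\fA_d\subset\fT_d\subset B(\fF^2_d)$ we have $\Band^\dagger=\AC(\sR_0)$.
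\end{theorem}
\begin{proof}
The character $\chi$ is clearly Henkin. Let $(a_i)$ be a net of contractions in $\fA_d$ with $\chi(a_i)\to1$. Since $\langle ae_w,e_w\rangle=\chi(a)$ for every word $w$ and every $a\in\fA_d$, we have
\[
\|a_ie_w-e_w\|^2\leq2-2\re\chi(a_i)\to0.
\]
So the bounded net $(a_i)$ converges strongly, and hence weak-$*$, to $I$. Thus the maximum principle holds, and Theorem \ref{T:cr}(ii) applies.
\end{proof}

\section{Lebesgue decompositions and the Gleason--Whitney property}\label{S:GW}

We end with an application of Theorem \ref{T:riesz} that involves no character. The terminology is that of \cite{ClH}.

Let $\fW$ be a von Neumann algebra and let $\A\subset\cC\subset\fW$ be norm-closed subalgebras containing $I$. Write $\E(\cC)$ for the space of functionals on $\cC$ that extend weak-$*$ continuously to $\fW$, and define $\E(\A)$ likewise. The algebra $\cC$ \emph{admits a Lebesgue decomposition} if $\E(\cC)$ is an $\ell^1$-summand of $\cC^*$. In that case, by \cite[Theorem 3.3]{ClH} there is a central projection $\fz\in\cC^{**}$, the \emph{Lebesgue projection}, with
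\begin{equation}\label{Eq:lebesgue}
\E(\cC)^\perp=(I-\fz)\cC^{**}.
\end{equation}
Lebesgue decompositions of $\A$ and $\cC$ are \emph{compatible} if restriction from $\cC$ to $\A$ respects both summands. The inclusion $\A\subset\cC$ has the \emph{Gleason--Whitney property} if every norm-preserving extension to $\cC$ of a member of $\E(\A)$ lies in $\E(\cC)$.

Clou\^atre and Hartz proved the following equivalence under the additional assumption that $\A$ admits a Lebesgue decomposition \cite[Theorem A]{ClH}. In the introduction of their paper they raised the problem of removing this assumption.

\begin{theorem}\label{T:GW}
Assume that $\cC$ admits a Lebesgue decomposition, with Lebesgue projection $\fz$. The following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The inclusion $\A\subset\cC$ has the Gleason--Whitney property.
\item $\fz\in\A^{\perp\perp}$.
\item $\A$ admits a Lebesgue decomposition compatible with that of $\cC$.
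\end{enumerate}
\end{theorem}
\begin{proof}
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) are \cite[Propositions 3.5 and 4.2]{ClH}.

Assume (i). We apply Theorem \ref{T:riesz}, with $\fT=\fM=\fW$, to the inclusions $\iota:\A\to\fW$ and $\kappa:\cC\to\fW$. Clearly $\sS_\kappa\subset\sS_\iota$. If $\rho\in\sS_\iota$, then $\rho|_\cC$ extends $\rho|_\A\in\E(\A)$, and both have norm $1$. By (i), $\rho\in\sS_\kappa$. Thus $\sS_\iota=\sS_\kappa$, and so
\[
\fr_\kappa=\fr_\iota\in\A^{\perp\perp}.
\]
On the other hand, $\ker\widetilde\kappa=\E(\cC)^\perp$. By \eqref{Eq:lebesgue}, $\fz$ is the smallest projection in $\cC^{**}$ that $\widetilde\kappa$ maps to $I$. Theorem \ref{T:riesz}(ii) now gives $\fz=\fr_\kappa$, which proves (ii).
\end{proof}

\end{document}
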